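# Congruences between BDP $p$-adic $L$-functions from a single isogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that the Bertolini–Darmon–Prasanna $p$-adic $L$-functions of two newforms congruent modulo $\varpi^m$ are congruent modulo $\varpi^m$ up to Euler factors, and compared their Iwasawa invariants. We give a short proof. The power series defining the $L$-function are values of a classical modular form on elliptic curves over $W[[t-1]]$ indexed by ideals, and these curves are isogenous to one another. The substitution $q\mapsto q^\ell$ therefore only shifts the index, and the theorem follows by linearity.

## 1. Introduction

### 1.1. The theorem

Let $p$ be an odd prime, and fix embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\mathbb C_p$. Let $K$ be an imaginary quadratic field of discriminant $-D$ in which $p=\mathfrak p\bar{\mathfrak p}$ splits, with $\mathfrak p$ induced by the embedding. Let $\widetilde\Gamma$ be the Galois group over $K$ of the union of the ring class fields of $p$-power conductor. Its quotient by torsion is the anticyclotomic Galois group $\Gamma\cong\mathbb Z_p$.

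For $i=1,2$, let $f_i=\sum a_n(f_i)q^n\in S_{2r_i}(\Gamma_0(N_i))$ be a normalized newform with $p\nmid N_i$. Let $F/\mathbb Q_p$ be a finite extension containing the coefficients of both forms, let $\varpi$ be a uniformizer of $F$, and let $m\ge1$. Let $W$ be the ring of integers of a finite extension of $\widehat{\mathbb Q_p^{\rm nr}}$ containing $F$.

Assume throughout that every prime in $\Sigma=\{\ell:\ell\mid N_1N_2\}$ splits in $K$, and fix factorizations $\ell\mathcal O_K=v\bar v$. As in [Ng, §5], the same primes $v$ define the level structures for both forms. Let $\mathscr L_{\mathfrak p}(f_i)\in W[[\widetilde\Gamma]]$ be the BDP $p$-adic $L$-function [BDP, Bra, CH], and let $\gamma_{\bar v}\in\widetilde\Gamma$ be the Frobenius at $\bar v$. Both are recalled in §2. Put
$$
Q_{i,\ell}(X)=\begin{cases}1-a_\ell(f_i)X+\ell^{2r_i-1}X^2&\text{if }\ell\nmid N_i,\\ 1-a_\ell(f_i)X&\text{if }\ell\mid N_i,\end{cases}
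$$
$$
\mathscr P_{\bar v}(f_i)=Q_{i,\ell}(\ell^{-r_i}\gamma_{\bar v}),\qquad
\mathscr L^\Sigma(f_i)=\mathscr L_{\mathfrak p}(f_i)\prod_{\ell\in\Sigma}\mathscr P_{\bar v}(f_i).
$$
The invariants $\mu$ and $\lambda$ always refer to images in $\Lambda=W[[\Gamma]]\cong W[[T]]$.

**Theorem A** (Nguyen [Ng, Theorem A]). *Suppose that $p\nmid(2r_i-1)!\,\varphi(N_i)$ for $i=1,2$, and that the semisimplified Galois representations $G_{\mathbb Q}\to\mathrm{GL}_2(\mathcal O_F/\varpi^m)$ of $f_1$ and $f_2$ are isomorphic. Then*
$$\mathscr L^\Sigma(f_1)\equiv\mathscr L^\Sigma(f_2)\pmod{\varpi^m\Lambda}.$$
*Moreover, $\mu(\mathscr L_{\mathfrak p}(f_1))=0$ if and only if $\mu(\mathscr L_{\mathfrak p}(f_2))=0$, and in that case*
$$
\lambda(\mathscr L_{\mathfrak p}(f_1))+\sum_{\ell\in\Sigma}\lambda(\mathscr P_{\bar v}(f_1))
=\lambda(\mathscr L_{\mathfrak p}(f_2))+\sum_{\ell\in\Sigma}\lambda(\mathscr P_{\bar v}(f_2)).\tag{1}
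$$

The hypotheses of Theorem A force $r_1=r_2$ (§4.2), so it is a special case of the following.

**Theorem B.** *Suppose that $r_1=r_2$ and that $a_\ell(f_1)\equiv a_\ell(f_2)\pmod{\varpi^m}$ for all primes $\ell\nmid pN_1N_2$.*

1. *We have $\mathscr L^\Sigma(f_1)\equiv\mathscr L^\Sigma(f_2)\pmod{\varpi^mW[[\widetilde\Gamma]]}$.*
2. *If the image in $\Lambda$ of one of the $\mathscr L_{\mathfrak p}(f_i)$ is not divisible by $\varpi^m$, then $\mu(\mathscr L_{\mathfrak p}(f_1))=\mu(\mathscr L_{\mathfrak p}(f_2))$ and (1) holds.*

Theorem B needs no condition on $(2r_i-1)!\,\varphi(N_i)$, and it allows positive $\mu$-invariants. Section 5 treats unequal weights, which can occur once the bound on the weights is dropped. That section is not needed for Theorem A.

### 1.2. Previous work

The strategy of removing bad Euler factors and comparing the depleted forms is due to Greenberg–Vatsal [GV] in the cyclotomic setting; see also [EPW]. In the present setting:

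- Kriz [Kr] and Castella–Grossi–Lee–Skinner [CGLS] treated congruences with Eisenstein series.
- Kriz–Li [KL] proved the analogous congruence for logarithms of Heegner points in weight two. They obtained the Euler factors by reindexing a sum over CM points. Like [Kr] and [CGLS], they use $p$-adic modular forms and the operator $\theta=q\,d/dq$.
- Lei–Müller–Xia [LMX] compared Iwasawa invariants in weight two, using Rankin–Selberg and Katz $p$-adic $L$-functions. They allow a generalized Heegner hypothesis but impose other conditions.

The only proof of Theorem A in full that I know is Nguyen's [Ng, §5]. It constructs the operator $V_\ell:g(q)\mapsto g(q^\ell)$ on the Igusa tower and compares it with the classical operator. It then computes the effect of $V_\ell$ on CM points, including those of $p$-power conductor, and commutes it with $\theta^{-r}$. The Euler factor is obtained one character at a time, from the Gauss-sum formula [CH, Proposition 3.3]. The two weights are compared by a separate argument with a quadratic twist.

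### 1.3. What is new

We keep the Greenberg–Vatsal strategy and replace those steps by two observations.

First, the normalized expansions $g_{\mathfrak a}\in W[[t-1]]$ that define the $L$-function satisfy the identity of power series
$$(V_\ell g)_{\mathfrak a}=\ell^{-2r}g_{\mathfrak av}.$$
It comes from one isogeny of degree $\ell$ over $W[[t-1]]$, and it gives the Euler factor directly in the Iwasawa algebra. Second, the weights are equal, so the difference of the depleted forms is $\varpi^m$ times an integral *classical* form.

The proof thus uses no operator on the Igusa tower, no $\theta$, no CM points of $p$-power conductor, no Gauss sums, no specialization at characters and no quadratic twist. Apart from basic complex multiplication and class field theory, Theorem B rests only on the two results (Q) and (ST) below. Both are already needed to define $\mathscr L_{\mathfrak p}$.

The behaviour of Serre–Tate coordinates under isogenies is standard. It is used in [Hi] and [Bro, Lemma 4.8], and [Ng] invokes a version of it to move CM points. We derive what we need from (ST), and use no result of [Ng].

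## 2. The definition of the $L$-function

Put $R=W[[t-1]]$. We regard $K$ as a subfield of $K_{\mathfrak p}=\mathbb Q_p$, and put $\delta=\sqrt{-D}\in\mathbb Z_p^\times$.

### 2.1. Modular forms

A modular form $g$ of weight $k$ on $\Gamma_0(n)$ is a function of triples $(B,C,\omega)$ in characteristic zero. Here $B$ is an elliptic curve, $C$ a cyclic subgroup of order $n$, and $\omega$ a nonzero invariant differential. One has
$$g(B,C,c\omega)=c^{-k}g(B,C,\omega),\qquad g(q)=g(\mathbb G_m/q^{\mathbb Z},\boldsymbol\mu_n,dz/z).$$
Forms over $W[1/p]$ are linear combinations of forms over $\mathbb Q$. We use the $q$-expansion principle in the following form, in which $p$ may divide $n$ ([Ka1, Chapter II], [DI, §12.3]).

> **(Q)** Suppose that $g(q)\in W[[q]]$. If $B$ is an elliptic curve over $R$, $C$ is the image of a closed immersion of groups $\boldsymbol\mu_n\hookrightarrow B$, and $\omega$ generates the invariant differentials of $B$, then $g(B,C,\omega)\in R$.

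Below, $M$ denotes a positive integer with all prime factors in $\Sigma$, and $\mathfrak M=\prod_{\ell\in\Sigma}v^{\operatorname{ord}_\ell M}$. Thus $\mathcal O_K/\mathfrak M\cong\mathbb Z/M$.

Let $\mathcal S_k$ be the $W$-module of cusp forms of weight $k$ that have $q$-expansion in $W[[q]]$ and level $\Gamma_0(Mp^2)$ for some such $M$. It is stable under $V_\ell$ for $\ell\in\Sigma$. The $p$-depletion $f_i^\flat=\sum_{p\nmid n}a_n(f_i)q^n$ lies in $\mathcal S_{2r_i}$.

### 2.2. Serre–Tate coordinates

Let $B$ be an ordinary elliptic curve over $\overline{\mathbb F}_p$, identified with its dual. The Weil pairing identifies $T_pB=T_pB(\overline{\mathbb F}_p)\cong\mathbb Z_p$ with $\operatorname{Hom}(\widehat B,\widehat{\mathbb G}_m)$. Under this identification, the dual $\pi^\vee$ of an isogeny $\pi$ acts by composition with $\pi$. The Serre–Tate theorem [Ka2, Theorem 2.1], applied to the Artinian quotients of $R$, says:

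> **(ST)** Deformations $\mathcal B$ of $B$ over $R$ correspond bijectively, up to isomorphism and compatibly with base change, to bilinear maps $\beta_{\mathcal B}:T_pB\times T_pB\to1+\mathfrak m_R$. If $\pi:B\to B'$ lifts to $\mathcal B\to\mathcal B'$, then $\beta_{\mathcal B'}(\pi P,P')=\beta_{\mathcal B}(P,\pi^\vee P')$ for all $P\in T_pB$ and $P'\in T_pB'$.

A trivialization $\eta:\widehat{\mathbb G}_m\xrightarrow{\sim}\widehat B$ gives a generator $P=\eta^{-1}$ of $T_pB$. The *Serre–Tate coordinate* $s(\mathcal B,\eta)=\beta_{\mathcal B}(P,P)$ determines $\mathcal B$. For $u\in\mathbb Z_p^\times$, and for an isogeny $\pi:\mathcal B\to\mathcal B'$ of degree $d$ prime to $p$, we have
$$
s(\mathcal B,u\eta)=s(\mathcal B,\eta)^{1/u^2},\qquad s(\mathcal B',\pi\eta)=s(\mathcal B,\eta)^{1/d}.\tag{2}
$$
The first formula is bilinearity. For the second, $P'=(\pi\eta)^{-1}$ satisfies $\pi^\vee P'=P$, hence $\pi P=dP'$. So (ST) gives $\beta_{\mathcal B'}(P',P')^d=\beta_{\mathcal B}(P,P)$.

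Trivializations, and subgroups of order prime to $p$, lift uniquely from $B$ to $\mathcal B$. We denote the lifts by the same letters. Let $\omega_\eta$ be the differential on $\mathcal B$ with $\eta^*\omega_\eta=dz/z$. For $g\in\mathcal S_k$ of level $Mp^2$ and $C\subset B$ cyclic of order $M$, put
$$g(\mathcal B,C,\eta)=g\bigl(\mathcal B,\ C+\eta(\boldsymbol\mu_{p^2}),\ \omega_\eta\bigr).$$
This lies in $R$ by (Q). Replacing $\eta$ by $u\eta$ multiplies it by $u^k$.

### 2.3. The $L$-function

From now on, ideals of $K$ are integral and prime to $p$. Let $E/\overline{\mathbb F}_p$ be the reduction of the CM curve $\mathbb C/\mathcal O_K$, with the trivialization $\eta$ fixed in [CH, §2.3]. The ring $\mathcal O_K$ acts on $\widehat E$ through $\mathcal O_K\subset\mathbb Z_p$. Put $E_{\mathfrak a}=E/E[\mathfrak a]$, and let $\eta_{\mathfrak a}$ be the trivialization induced by $\eta$. Then
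$$E_{\mathfrak a}[\mathfrak b]\cong\mathcal O_K/\mathfrak b,\qquad E_{\mathfrak a}/E_{\mathfrak a}[\mathfrak b]=E_{\mathfrak{ab}}.$$

Define a deformation $\mathcal E_{\mathfrak a}$ of $E_{\mathfrak a}$ over $R$, and a power series $g_{\mathfrak a}$, by
$$
s(\mathcal E_{\mathfrak a},\eta_{\mathfrak a})=t^{1/(\delta\,\mathrm N\mathfrak a)},\qquad
g_{\mathfrak a}=g(\mathcal E_{\mathfrak a},E_{\mathfrak a}[\mathfrak M],\eta_{\mathfrak a})\in R.
$$
The series $g_{\mathfrak a}$ is unchanged if $M$ is replaced by a multiple. It is the Serre–Tate expansion of $g$ with $t$ replaced by $t^{1/(\delta\mathrm N\mathfrak a)}$, that is, the series denoted $\widehat g_{\mathfrak a}$ in [CH] and [Ng].

Let $\mathrm{rec}$ be the reciprocity map to $\widetilde\Gamma$, normalized geometrically as in those papers. For $x\in\mathbb Z_p^\times\subset K_{\mathfrak p}^\times$, put $\langle x\rangle=\mathrm{rec}(x)$. Put $[\mathfrak a]=\mathrm{rec}(a)$, where the finite idele $a$ generates $\mathfrak a$ and has components $1$ above $p$. In particular, $\gamma_{\bar v}=[\bar v]$.

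By class field theory, $\langle\cdot\rangle$ has finite kernel, and $\mathrm{rec}$ kills both $K^\times$ and the diagonal $\mathbb Z_p^\times\subset K_{\mathfrak p}^\times\times K_{\bar{\mathfrak p}}^\times$. Hence, for $\alpha\in\mathcal O_K$ prime to $p$,
$$
[\alpha\mathcal O_K]=\langle\bar\alpha/\alpha\rangle.\quad\text{In particular, }[v][\bar v]=1.\tag{3}
$$

Each $\Phi\in R$ equals $\int_{\mathbb Z_p}t^x\,d\Phi(x)$ for a unique $W$-valued measure $d\Phi$. Put
$$\operatorname{Mel}_r(\Phi)=\int_{\mathbb Z_p^\times}x^{-r}\langle x\rangle\,d\Phi(x)\in W[[\widetilde\Gamma]].$$
Summing over representatives of the ideal classes of $K$, define a $W$-linear map
$$
L_r:\mathcal S_{2r}\to W[[\widetilde\Gamma]],\qquad
L_r(g)=\sum_{\mathfrak a}(\mathrm N\mathfrak a)^{-r}\,[\mathfrak a]\,\operatorname{Mel}_r(g_{\mathfrak a}).\tag{4}
$$
The $p$-adic $L$-function of Theorem A is
$$\mathscr L_{\mathfrak p}(f_i)=L_{r_i}(f_i^\flat).$$
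This is the formula of [Ng, §4.3], which is [CH, Definition 3.7] with the auxiliary twist removed.

**Independence of the representatives.** We check this because we allow ideals that are not prime to the level. It suffices to compare $\mathfrak a$ with $\alpha\mathfrak a$, for $\alpha\in\mathcal O_K$ prime to $p$. The endomorphism $\alpha$ identifies $(E_{\alpha\mathfrak a},\eta_{\alpha\mathfrak a})$ with $(E_{\mathfrak a},\alpha\eta_{\mathfrak a})$, compatibly with $\mathcal O_K$. By (2),
$$s(\mathcal E_{\alpha\mathfrak a},\eta_{\mathfrak a})=t^{\alpha^2/(\delta\alpha\bar\alpha\,\mathrm N\mathfrak a)}=s(\mathcal E_{\mathfrak a},\eta_{\mathfrak a})^{c},\qquad c=\alpha/\bar\alpha.$$
So $g_{\alpha\mathfrak a}(t)=\alpha^{2r}g_{\mathfrak a}(t^c)$. The substitution $t\mapsto t^c$ multiplies $\operatorname{Mel}_r$ by $c^{-r}\langle c\rangle$. By (3), the summand in (4) is therefore multiplied by
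$$(\alpha\bar\alpha)^{-r}\cdot\langle c\rangle^{-1}\cdot\alpha^{2r}c^{-r}\langle c\rangle=1.$$

## 3. The shift identity

**Proposition 1.** *For $g\in\mathcal S_{2r}$ and $\ell\in\Sigma$,*
$$(V_\ell g)_{\mathfrak a}=\ell^{-2r}g_{\mathfrak av}\qquad\text{and}\qquad L_r(V_\ell g)=\ell^{-r}\gamma_{\bar v}\,L_r(g).$$

*Proof.* Let $g$ have level $n=Mp^2$. For $C\subset B$ cyclic of order $n\ell$, with quotient map $\pi:B\to B/C[\ell]$, we have the classical formula
$$
(V_\ell g)(B,C,\pi^*\omega)=\ell^{-2r}g(B/C[\ell],\pi C,\omega).\tag{5}
$$
It suffices to check this over $\mathbb C$. There we may take $B=\mathbb C^\times/q^{\mathbb Z}$, $C=\boldsymbol\mu_{n\ell}$, $\pi(z)=z^\ell\in\mathbb C^\times/q^{\ell\mathbb Z}$ and $\omega=dz/z$. Both sides are then $\ell^{-2r}g(q^\ell)$.

Now let $\pi:\mathcal E_{\mathfrak a}\to\mathcal E'$ be the quotient by the lift of $E_{\mathfrak a}[v]$, which is the subgroup of order $\ell$ in $E_{\mathfrak a}[\mathfrak Mv]$. Then $\mathcal E'$ is a deformation of $E_{\mathfrak av}$, and $\pi\eta_{\mathfrak a}=\eta_{\mathfrak av}$. By (2),
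$$s(\mathcal E',\eta_{\mathfrak av})=t^{1/(\delta\ell\,\mathrm N\mathfrak a)}=t^{1/(\delta\,\mathrm N(\mathfrak av))}.$$
Hence $\mathcal E'=\mathcal E_{\mathfrak av}$.

The isogeny $\pi$ maps $E_{\mathfrak a}[\mathfrak Mv]$ onto $E_{\mathfrak av}[\mathfrak M]$. Since $\pi\eta_{\mathfrak a}=\eta_{\mathfrak av}$, it also matches the two copies of $\boldsymbol\mu_{p^2}$, and $\pi^*\omega_{\eta_{\mathfrak av}}=\omega_{\eta_{\mathfrak a}}$. So (5), over the fraction field of $R$, is the first identity.

Substituting it in (4) gives
$$
L_r(V_\ell g)=\ell^{-r}[v]^{-1}\sum_{\mathfrak a}\mathrm N(\mathfrak av)^{-r}\,[\mathfrak av]\,\operatorname{Mel}_r(g_{\mathfrak av}).
$$
The ideals $\mathfrak av$ again represent the ideal classes, and $[v]^{-1}=\gamma_{\bar v}$ by (3). ∎

## 4. Proofs of the theorems

### 4.1. Proof of Theorem B

*Part 1.* By the Euler product of $f_i$,
$$
g_i:=\prod_{\ell\in\Sigma}Q_{i,\ell}(V_\ell)\,f_i^\flat=\sum_{(n,\,pN_1N_2)=1}a_n(f_i)q^n.
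$$
Proposition 1 gives
$$
L_{r_i}(g_i)=\prod_{\ell\in\Sigma}Q_{i,\ell}(\ell^{-r_i}\gamma_{\bar v})\,L_{r_i}(f_i^\flat)=\mathscr L^\Sigma(f_i).\tag{6}
$$
Write $r=r_1=r_2$. The hypothesis and the Hecke relations give $a_n(f_1)\equiv a_n(f_2)\pmod{\varpi^m}$ for all $n$ prime to $pN_1N_2$. Thus $h=\varpi^{-m}(g_1-g_2)$ lies in $\mathcal S_{2r}$, and
$$\mathscr L^\Sigma(f_1)-\mathscr L^\Sigma(f_2)=\varpi^mL_r(h)\in\varpi^mW[[\widetilde\Gamma]].$$

*Part 2.* We work in $\Lambda$, and first show that $\mu(\mathscr P_{\bar v}(f_i))=0$. Write $\bar v^{\,j}=\alpha\mathcal O_K$ with $j\geq1$. Since $v\ne\bar v$, the number $\bar\alpha/\alpha$ is not a root of unity. By (3), $\gamma_{\bar v}$ has infinite order in $\widetilde\Gamma$, and hence in $\Gamma$. So $1,\gamma_{\bar v},\gamma_{\bar v}^2$ are distinct in some finite quotient of $\Gamma$. In the group ring of that quotient, the coefficient of the identity in $\mathscr P_{\bar v}(f_i)$ is $1$. This proves the claim.

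Let $\varpi_W$ be a uniformizer of $W$. For $0\ne\Phi\in\Lambda$, recall that $\varpi_W^{\mu(\Phi)}$ is the largest power of $\varpi_W$ dividing $\Phi$, and that $\lambda(\Phi)$ is the order at $T=0$ of $\varpi_W^{-\mu(\Phi)}\Phi \bmod \varpi_W$. Both invariants are additive in products. In particular, $\mu(\mathscr L^\Sigma(f_i))=\mu(\mathscr L_{\mathfrak p}(f_i))$.

Suppose, say, that $\varpi^m\nmid\mathscr L_{\mathfrak p}(f_1)$, and put $\nu=\mu(\mathscr L_{\mathfrak p}(f_1))$. Then $\varpi_W^{\nu+1}$ divides $\varpi^m$. By Part 1, the two series $\varpi_W^{-\nu}\mathscr L^\Sigma(f_i)$ are integral and have the same nonzero reduction. So the two $\mathscr L^\Sigma(f_i)$ have the same $\mu$ and the same $\lambda$, and additivity gives (1). ∎

### 4.2. Proof of Theorem A

Let $\chi$ be the $p$-adic cyclotomic character. Let $\sigma_i$ be Deligne's representation attached to $f_i$. It has determinant $\chi^{2r_i-1}$, and trace $a_\ell(f_i)$ at an arithmetic Frobenius at $\ell\nmid pN_i$.

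The Galois hypothesis has two readings. The proof in [Ng] applies it to $\sigma_i$, while the introduction there uses the self-dual twist $\sigma_i\otimes\chi^{1-r_i}$. We treat both. We use only that the characteristic polynomials are congruent modulo $\varpi^m$, a condition unaffected by passing to duals.

In either reading it suffices to show that $r_1=r_2$. Traces of Frobenius then give the hypothesis of Theorem B, whose conclusions contain those of Theorem A. Since $p$ is odd and $p\nmid(2r_i-1)!$, we have
$$2\le 2r_i\le p-1.\tag{7}$$

*The untwisted reading.* Determinants give $\bar\chi^{2r_1-1}=\bar\chi^{2r_2-1}$. So $p-1$ divides $2r_1-2r_2$, and (7) gives $r_1=r_2$.

*The self-dual reading.* Determinants now give no information, so we restrict to inertia at $p$. We use the theorems of Deligne and Fontaine [Ed, Theorems 2.5 and 2.6]. For an eigenform of level prime to $p$ and weight $2\le k\le p+1$, they say that the semisimplified restriction of $\bar\sigma$ to inertia is $\psi^{k-1}\oplus\psi'^{\,k-1}$. Here $(\psi,\psi')=(\bar\chi,1)$ if $a_p$ is a unit. Otherwise $\psi$ and $\psi'=\psi^p$ are the fundamental characters of order $p^2-1$.

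In both cases $\psi\psi'=\bar\chi$. The character $\xi=\psi/\psi'$ has order $p-1$ in the first case and $p+1$ in the second. The inertial characters of $\bar\sigma_i\otimes\bar\chi^{1-r_i}$ are
$$\psi'\xi^{\,r_i}\quad\text{and}\quad\psi'\xi^{\,1-r_i}.$$
They are powers of $\bar\chi$ in the first case. They are not in the second, because $p+1$ does not divide the odd number $2r_i-1$. So both forms fall in the same case, and the order of $\xi$ divides $r_1-r_2$ or $r_1+r_2-1$. By (7), $|r_1-r_2|<p-1$ and $0<r_1+r_2-1<p-1$. Hence $r_1=r_2$. ∎

## 5. Complement: unequal weights

Proposition 1 and formula (6) hold in every even weight. To compare different weights, outside the range of Theorem A, we need two more facts due to Katz. They concern the ring of $p$-adic modular forms over $W$ of tame level $M$, which contains the forms in $\mathcal S_k$ of level $Mp^2$ for all $k$.

- A $p$-adic modular form whose $q$-expansion is divisible by $\varpi^m$ is itself divisible by $\varpi^m$ [Ka1, Chapter V].
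- The operator $\theta=q\,d/dq$ preserves this ring, and acts on Serre–Tate expansions as $\epsilon\,t\,d/dt$ ([Ka1, Chapter V], [Ka2, §4.3]). Here $\epsilon=\pm1$ is a universal sign fixed by the conventions for the pairings.

**Proposition 2.** *Let $e=r_2-r_1\ge0$. Suppose that $\ell^{-r_1}a_\ell(f_1)\equiv\ell^{-r_2}a_\ell(f_2)\pmod{\varpi^m}$ for all primes $\ell\nmid pN_1N_2$. Then*
$$(\epsilon\delta)^e\,\mathscr L^\Sigma(f_1)\equiv\mathscr L^\Sigma(f_2)\pmod{\varpi^mW[[\widetilde\Gamma]]},$$
*and Part 2 of Theorem B holds for $f_1$ and $f_2$.*

*Proof.* For $n$ prime to $pN_1N_2$, the numbers $b_n=n^{-r_i}a_n(f_i)$ are multiplicative. They satisfy $b_{\ell^{j+1}}=b_\ell b_{\ell^j}-\ell^{-1}b_{\ell^{j-1}}$, a recursion independent of the weight. So $\theta^eg_1\equiv g_2\pmod{\varpi^m}$. The two facts above and the chain rule give
$$(\epsilon\delta\,\mathrm N\mathfrak a)^e\,(t\,d/dt)^e\,(g_1)_{\mathfrak a}\equiv(g_2)_{\mathfrak a}\pmod{\varpi^mR}.$$
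The operator $t\,d/dt$ multiplies the associated measure by $x$, so $\operatorname{Mel}_{r_2}\circ(t\,d/dt)^e=\operatorname{Mel}_{r_1}$. Summing as in (4) yields $(\epsilon\delta)^eL_{r_1}(g_1)\equiv L_{r_2}(g_2)$. By (6), this is the stated congruence. Since $\epsilon\delta$ is a unit, the proof of Part 2 applies unchanged. ∎
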